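\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\cost{\operatorname{cost}}
\newcommand\dens{\operatorname{dens}}
\newcommand\Gnp{G_{n,p}}
\newcommand\eps{\varepsilon}
\newcommand\cE{{\mathcal E}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Upper tail asymptotics for stars: all densities and all deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $r\ge2$, and let $X$ count the copies of the star $K_{1,r}$ in the binomial random graph $\Gnp$. We determine $-\log\Pr(X\ge\E X+t)$ up to a factor of $1+o(1)$ for all edge-probabilities $p=p(n)\in(0,1)$ and all deviations $t\gg\sqrt{\Var X}$, including the transitions between Gaussian, Poisson and clustered behaviour. As a consequence we prove the upper tail conjecture of \v{S}ileikis and Warnke for stars, and remove its assumption that $p$ is bounded away from one. Our formula for $p\to0$ extends a theorem of Akhmejanova and \v{S}ileikis, who treated $t=\eps\E X$ with constant~$\eps$.
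\end{abstract}

\section{Introduction}
Let $X_H$ be the number of copies of a fixed graph $H$ in the binomial random graph $\Gnp$. The typical fluctuations of $X_H$ and the order of its logarithmic lower tail have long been understood (see~\cite{JLR}), but the upper tail $\Pr(X_H\ge(1+\eps)\E X_H)$ turned out to be much harder~\cite{JR}. For constant~$\eps$, Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} found its exponent up to a factor of order $\log(1/p)$. This gap was closed for triangles by Chatterjee~\cite{Ch} and for all cliques by DeMarco and Kahn~\cite{DK}. The leading constant is now known for regular graphs in almost the whole sparse range, by work of Harel, Mousset and Samotij~\cite{HMS} and Basak and Basu~\cite{BB}. For irregular graphs it is known in a wide range of~$p$, by work of Cook, Dembo and Pham~\cite{CDP}, Basak and Karmakar~\cite{BK}, and Cohen Antonir, Harel, Mousset and Samotij~\cite{CHMS}.

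Much less is known when $\eps$ depends on~$n$. Gaussian asymptotics have been proved for restricted ranges of $p$ and~$\eps$; see~\cite{DE,GGS}, and~\cite{AOG} for triangles. For arithmetic progressions in sparse random sets, Harel, Mousset and Samotij~\cite{HMSAP} identified a Gaussian, a Poisson and a localized regime, and obtained asymptotics away from the boundaries between them.

For the stars $K_{1,r}$ with $r\ge2$, the two strongest results are incomparable. \v{S}ileikis and Warnke~\cite{SW} determined the order of the exponent for $p$ bounded away from one and $\eps\ge n^{-\alpha}$, where $\alpha=\alpha(r)>0$ is small. They conjectured that the restriction on $\eps$ can be dropped, and verified this for $p\ge(\log n)/n$. Akhmejanova and \v{S}ileikis~\cite{AS} determined the asymptotics of the exponent when $\eps$ is constant, $p\to0$ and the expectation tends to infinity (parts of this range are also covered by~\cite{BK,CHMS,CDP}).

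In this paper we prove the conjecture from~\cite{SW}. We also find the asymptotics of the exponent for every~$p$ and every deviation that is much larger than the standard deviation.

\subsection{Main results}
Throughout, $r\ge2$ is fixed. For $H\subseteq K_n$ let $X(H):=\sum_v\binom{d_H(v)}{r}$ be the number of copies of $K_{1,r}$ in~$H$, and set
\[
X:=X(\Gnp),\qquad X^*:=X(K_n),\qquad \mu:=\E X=X^*p^r,\qquad \sigma^2:=\Var X.
\]
To exclude trivialities, we always assume that $p\in(0,1)$, $t>0$ and $1\le\mu+t\le X^*$. Writing $\varphi(x):=(1+x)\log(1+x)-x$, with $\varphi(-1):=1$, we define
\begin{equation}\label{eq:BM}
B(u):=\varphi(u/\mu)\,\mu^2/\sigma^2\qquad\text{and}\qquad M:=\max\bigl\{t^{1/r},\;t/n^{r-1}\bigr\}.
\end{equation}

Our first result gives the order of the exponent. With $t=\eps\mu$ it proves Conjecture~4 of~\cite{SW}. That conjecture assumes $p\le1-\xi$ and allows the constants to depend on~$\xi$, which turns out to be unnecessary.

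\begin{theorem}[Order of the exponent for all $p$ and $t$]\label{thm:order}
If $\Phi:=\min\{B(t),\,M\log(e/p)\}$ satisfies $\Phi\ge1$, then
\begin{equation}\label{eq:order}
-\log\Pr(X\ge\mu+t)=\Theta_r(\Phi).
\end{equation}
\end{theorem}

Our second and main result identifies the leading constant when $p\to0$. For $s\ge0$, let $m(s)$ be the smallest number of edges in a graph $H\subseteq K_n$ with $X(H)\ge\min\{s,X^*\}$.

\begin{theorem}[Asymptotics of the exponent: sparse case]\label{thm:sparse}
Suppose that $p\to0$, $t/\sigma\to\infty$ and $t\to\infty$. Then
\begin{equation}\label{eq:sparse}
-\log\Pr(X\ge\mu+t)\sim\Psi:=\min_{0\le s\le t}\bigl\{B(t-s)+m(s)\,\ell\bigr\}\qquad\text{with}\qquad \ell:=\log\frac{\min\{t^{1/r},n\}}{np}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:m}
The asymptotics of $m(s)$ are explicit. If $1\ll s\ll n^{r+1}$, then Lemma~\ref{lem:m} gives
\begin{equation}\label{eq:m}
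m(s)\sim n\,h(r!\,s/n^r)\qquad\text{with}\qquad h(y):=\lfloor y\rfloor+(y-\lfloor y\rfloor)^{1/r}.
\end{equation}
If $s\sim yX^*$ with $y\in(0,1]$, then a theorem of Reiher and Wagner~\cite{RW}, which our proofs do not use, gives $m(s)\sim\min\{y^{2/(r+1)},\,2z-z^2\}\binom n2$, where $z\in(0,1]$ solves $z+(1-z)z^r=y$.
\end{remark}

\noindent
To interpret~\eqref{eq:sparse}, divide the $t$ excess stars into two groups. The first $s$ of them are centred at vertices of very large degree, which requires $m(s)$ edges at a price of $\ell$ each. The other $t-s$ are spread over the whole graph, at the price $B(t-s)$. This is the Gaussian rate when $t-s=o(\mu)$, and the Poisson rate when $np\to0$.

The optimal division can be nontrivial. If $t=o(\min\{\mu,n^r\})$, then
\[
\Psi\sim\frac{t^2}{2\sigma^2}\min_{0\le x\le1}\bigl\{(1-x)^2+cx^{1/r}\bigr\}\qquad\text{with}\qquad c:=\frac{2\sigma^2(r!\,t)^{1/r}\ell}{t^2}.
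\]
The minimum equals one exactly when $c\ge\frac{2r}{2r-1}\bigl(\frac{2r-2}{2r-1}\bigr)^{1-1/r}$. This locates the end of the Gaussian range, where the minimizer jumps from $0$ to $\frac{2r-2}{2r-1}$. If instead $n^r\ll t\ll\mu$, put $b:=r!\log(1/p)/n^{r-1}$. Then $\Psi\sim t^2/(2\sigma^2)$ for $t\le b\sigma^2$, and $\Psi\sim bt-b^2\sigma^2/2$ for $t\ge b\sigma^2$.

Our third result covers edge-probabilities bounded away from zero. A \emph{$k$-block model} consists of a probability vector $x\in[0,1]^k$ and a symmetric matrix $w\in[0,1]^{k\times k}$. With $I_p(z):=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$, let
\[
\cost_p(x,w):=\frac12\sum_{i,j}x_ix_jI_p(w_{ij})\qquad\text{and}\qquad\dens(x,w):=\sum_ix_i\Bigl(\sum_jx_jw_{ij}\Bigr)^r.
\]
Let $J_k(p,\tau)$ be the minimum cost of a $k$-block model with $\dens(x,w)\ge\tau$.

\begin{theorem}[Asymptotics of the exponent: dense case]\label{thm:dense}
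Suppose that $p=\Omega(1)$ and $t/\sigma\to\infty$. Set $y:=t/(X^*-\mu)\in(0,1]$.
\begin{enumerate}
\item If $y\to0$, then $-\log\Pr(X\ge\mu+t)\sim t^2/(2\sigma^2)$.
\item If $p\to1$, then $-\log\Pr(X\ge\mu+t)\sim\varphi(-y)\binom n2(1-p)$.
\item If $y=\Omega(1)$ and $1-p=\Omega(1)$, then $-\log\Pr(X\ge\mu+t)\sim J_3(p,\tau)\,n^2$ with $\tau:=r!\,(\mu+t)/n^{r+1}$.
\end{enumerate}
\end{theorem}

\noindent
In case~(iii), the large deviation principle of Chatterjee and Varadhan~\cite{CV} already expresses the exponent as a minimum over all graphons, and Kenyon, Radin, Ren and Sadun~\cite{KRRS} showed that the optimizers of such star problems have finitely many blocks. The point of~(iii) is that three blocks always suffice. We do not know whether two do.

Up to passing to subsequences, the only case with $t/\sigma\to\infty$ not yet covered is $p\to0$ and $t=O(1)$. This forces $\mu\to0$, and we record the routine answer for completeness.

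\begin{proposition}[Bounded deviations]\label{prop:bounded}
If $\mu\to0$ and the integer $k\ge1$ is fixed, then $\Pr(X\ge k)=\Theta_{r,k}\bigl(\max\prod_i n(np)^{k_i}\bigr)$, where the maximum is over all finite sequences of integers $k_i\ge r$ with $\sum_i\binom{k_i}r\ge k$.
\end{proposition}

\subsection{Some comments}
As in~\cite{SW,AS}, we separate the contributions of small and large degrees. The shape of~\eqref{eq:sparse} also has precedents. For $t=\eps\mu$ with constant $\eps$ it is the formula of~\cite{AS}, an analogous formula for regular graphs was suggested in~\cite{HMS}, and the trade-off between a Gaussian term and one large summand goes back to Nagaev~\cite{Na}.

The main difficulty is to handle the small degrees without losing a constant factor. The Chernoff-type inequality applied in~\cite{SW} does lose such a factor. The comparison with independent degrees in~\cite{AS} is not designed for the Gaussian range, where for $np\to\infty$ independent degrees would give only half of the true variance.

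Instead of discarding the vertices of large degree, we continue the function $d\mapsto\binom dr$ linearly above a cutoff. This gives $X=Y+Z$, where $Y$ and $Z$ are both increasing and $Y$ has bounded differences. After tilting the measure by $e^{\theta Y}$, we compute the mean of $Y$ by adding one fixed star to the graph. This size-biasing step is familiar from Janson's inequality~\cite{Ja} and from the work of Ghosh and Goldstein~\cite{GG}, and here it yields the Gaussian and Poisson rates together. The tilted measure is also dominated by a slightly denser binomial random graph, which decouples $Y$ from $Z$ in the upper bound. In the lower bound Harris' inequality plays this role.

\subsection{Organization}
Section~\ref{sec:upper} contains the upper bounds on $\Pr(X\ge\mu+t)$ for Theorems~\ref{thm:sparse} and~\ref{thm:dense}, and the deduction of Theorem~\ref{thm:order} from the other results. Appendix~\ref{sec:lower} contains the matching lower bounds and the proof of Proposition~\ref{prop:bounded}.

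\section{Upper bounds on the tail probability}\label{sec:upper}
We abbreviate
\[
R:=-\log\Pr(X\ge\mu+t),\qquad N:=\tbinom n2,\qquad q:=1-p,\qquad\lambda:=np,\qquad a:=\sigma^2/\mu.
\]
Graphs are identified with their edge sets, and `star' means a copy of $K_{1,r}$. Limits are taken as $n\to\infty$, and implicit constants may depend on $r$ and on other fixed quantities. We pass to subsequences whenever convenient.

\subsection{Preliminary estimates}\label{sec:prelim}
Fix a star $S\subseteq K_n$. Summing over all stars $T\subseteq K_n$, symmetry gives
\begin{equation}\label{eq:a}
a=\sum_T\bigl(p^{|T\setminus S|}-p^r\bigr).
\end{equation}
For $0\le j<r$ there are $O(n^j)$ stars $T$ with $|T\setminus S|=j$. This number is one for $j=0$, and $\Theta(n^{r-1})$ for $j=r-1$. We obtain the standard estimates
\begin{equation}\label{eq:var}
\mu=\Theta(n\lambda^r),\qquad a=\Theta\bigl(q(1+\lambda^{r-1})\bigr),\qquad\text{and}\qquad a=1+O(\lambda)\ \text{ if }\lambda\le1.
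\end{equation}

The function $B$ is the Legendre transform of $\Lambda(\theta):=(e^{a\theta}-1-a\theta)\mu/a$. More precisely,
\[
\Lambda'(\theta)=\mu(e^{a\theta}-1)\qquad\text{and}\qquad B'(u)=a^{-1}\log(1+u/\mu)
\]
are inverse functions, and $\theta u-\Lambda(\theta)\le B(u)$ with equality for $\theta=B'(u)$. Since $\Lambda'$ is convex, $B'$ is concave, and both vanish at zero, for $\theta,u\ge0$ and $c\ge1$ we have
\begin{equation}\label{eq:B}
\Lambda(\theta)\le\frac{\theta\Lambda'(\theta)}2,\qquad B(u)\ge\frac{uB'(u)}2\ge\frac{u^2}{2a(\mu+u)},\qquad B'(cu)\le cB'(u),\qquad B(cu)\le c^2B(u).
\end{equation}

We also need some regularity of $m(s)$. The convexity argument behind~\eqref{eq:m} appears in~\cite{AS} as well.

\begin{lemma}[The extremal function]\label{lem:m}
Let $s\to\infty$ with $s=O(n^{r+1})$. Then $m(s)=\Theta(\max\{s^{1/r},s/n^{r-1}\})$, and $m(s')\sim m(s)$ whenever $s'\sim s$. If $s=o(n^{r+1})$, then~\eqref{eq:m} holds.
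\end{lemma}

\begin{proof}
By convexity, $h(y)$ is the minimum of $\sum_ix_i$ over all finite sequences $x_i\in[0,1]$ with $\sum_ix_i^r\ge y$. Hence $h$ is increasing and subadditive. Since $\max\{y,y^{1/r}\}\le h(y)\le2\max\{y,y^{1/r}\}$, it follows that
\begin{equation}\label{eq:h}
h((1+\delta)y)\le(1+2\delta^{1/r})\,h(y)\qquad\text{for }0\le\delta\le1.
\end{equation}
So for $s=o(n^{r+1})$ all claims follow from~\eqref{eq:m}, which we prove first. Fix a small $\delta>0$, and set $y:=r!\,s/n^r$ and $y':=(1+\delta)y$. Join $\lfloor y'\rfloor$ vertices to all other vertices, and join one more vertex to $\lfloor(n-1)(y'-\lfloor y'\rfloor)^{1/r}\rfloor$ others. This uses at most $nh(y')$ edges and creates at least $(1+\delta-o(1))s$ stars. Thus $m(s)\le(1+2\delta^{1/r})nh(y)$ for large~$n$.

Conversely, let $H$ have $m=m(s)$ edges and at least $s$ stars. With $k:=\min\{s^{1/r},n\}$, the bound just proved gives $m=O(s/k^{r-1})=o(k^2)$. Let $W$ be the set of vertices of degree at least $\delta k$. At most $2m(\delta k)^{r-1}=O_r(\delta s)$ stars have their centre outside~$W$, so $\sum_{v\in W}(d_H(v)/n)^r\ge(1-O_r(\delta))y$. Moreover $|W|^2\le4m^2/(\delta k)^2=o(m)$, and therefore
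\[
(1+o(1))m\ge\sum_{v\in W}d_H(v)\ge n\,h\bigl((1-O_r(\delta))y\bigr).
\]
Using~\eqref{eq:h} and letting $\delta\to0$ proves~\eqref{eq:m}.

Now let $s=\Theta(n^{r+1})$. Each edge lies in $O(n^{r-1})$ stars, so $m(s)=\Theta(n^2)$. For fixed $\delta>0$, any $\lceil\delta n^2\rceil$ edges contain $\Omega(\delta^rn^{r+1})$ stars, by convexity. Add this many new edges to an extremal graph, or complete it to $K_n$ if fewer edges are missing. This shows $m(s+o(s))\le m(s)+\lceil\delta n^2\rceil$, which implies the remaining claim.
\end{proof}

\noindent
Lemma~\ref{lem:m} implies that for every $\eta>0$ there are $s_0$ and $\delta\in(0,1/5]$, with $1/\delta$ an integer, such that
\begin{equation}\label{eq:cont}
(1-\delta)^{-2}\le1+\eta\qquad\text{and}\qquad m((1+4\delta)s)\le(1+\eta)\,m(s)\quad\text{for all $n$ and all $s\ge s_0$.}
\end{equation}
Indeed, the second inequality is trivial for $s\ge X^*$, and a sequence of counterexamples with $s\to\infty$ and $\delta\to0$ would contradict the lemma.

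\subsection{Tilting argument for Theorem~\ref{thm:sparse}}\label{sec:core}
Given an integer $D\ge r$, define
\[
F(d):=\sum_{0\le j<d}\binom{\min\{j,D\}}{r-1},\qquad Y(H):=\sum_vF(d_H(v)),\qquad Z(H):=X(H)-Y(H).
\]
Note that $F(d)=\binom dr$ for $d\le D$. Both $Y$ and $Z$ are nonnegative and increasing, and adding an edge increases $Y$ by at most
\[
L:=2\binom{\min\{D,n-2\}}{r-1}.
\]
We write $G$ for the random graph, and $Y=Y(G)$ and $Z=Z(G)$. For $\theta\ge0$ let $K(\theta):=\log\E e^{\theta Y}$, and let $\Pr_\theta$ be the measure with density $e^{\theta Y-K(\theta)}$ with respect to~$\Pr$. Then $K'(\theta)=\E_\theta Y$. Finally, set
\[
p_\theta:=\frac{pe^{\theta L}}{q+pe^{\theta L}}\le pe^{\theta L}\qquad\text{and}\qquad\rho_\theta:=\Pr\bigl(\Bi(n-1,p_\theta)>D-r\bigr).
\]

\begin{lemma}[Comparison]\label{lem:dom}
The law of $G$ under $\Pr_\theta$ is stochastically dominated by that of $G_{n,p_\theta}$. If an event $\cE$ depends on at most $r$ edges, then $e^{-r\theta L}\Pr(\cE)\le\Pr_\theta(\cE)\le e^{r\theta L}\Pr(\cE)$.
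\end{lemma}

\begin{proof}
Given the status of all other edges, an edge is present with $\Pr_\theta$-probability $pe^{\theta z}/(q+pe^{\theta z})$ for some $z\in[0,L]$. By averaging, its conditional probability given the status of any set of other edges lies in $[p,p_\theta]$. Both claims follow by exposing edges one at a time, using $p_\theta\le pe^{\theta L}$ and $1-p_\theta\ge qe^{-\theta L}$ for the second.
\end{proof}

The next lemma is the key step. It holds for all $p\in(0,1)$, and its two parts lead to the Gaussian and the Poisson rate, respectively.

\begin{lemma}[The tilted mean]\label{lem:mean}
For $\theta\ge0$ the following estimates hold, with constants depending only on~$r$.
\begin{enumerate}
\item If $\theta L\le1$, then $K'(\theta)-\mu=\bigl(1+O(\theta L)\bigr)\theta\sigma^2+O(n^{2r}\rho_\theta)$.
\item We have $K'(\theta)-\mu=\bigl(1+O(\lambda Le^{(r+1)\theta L})\bigr)\mu(e^\theta-1)+O(n^{2r}\rho_\theta)$.
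\end{enumerate}
\end{lemma}

\begin{proof}
Fix a star $S$, and let $\Delta:=Y(G\cup S)-Y(G)\in[0,rL]$. Conditioning $\Gnp$ on containing $S$ is the same as adding $S$ to it. Hence $\Pr_\theta(S\subseteq G)=p^r\E e^{\theta Y(G\cup S)-K(\theta)}=p^r\E_\theta e^{\theta\Delta}$, and by symmetry $\E_\theta X=\mu\E_\theta e^{\theta\Delta}$. Only vertices of degree greater than $D$ contribute to~$Z$, so Lemma~\ref{lem:dom} gives $0\le\E_\theta Z\le n^{r+1}\rho_\theta$. Therefore
\begin{equation}\label{eq:sizebias}
K'(\theta)-\mu=\mu\,\E_\theta\bigl(e^{\theta\Delta}-1\bigr)+O(n^{r+1}\rho_\theta).
\end{equation}

For~(i), note that $e^{\theta\Delta}-1=(1+O(\theta L))\theta\Delta$. Let $\Delta_X:=X(G\cup S)-X(G)$. Then $0\le\Delta\le\Delta_X=O(n^{r-1})$, and $\Delta=\Delta_X$ unless some vertex of $S$ has degree greater than $D-r$ in~$G$. So $\E_\theta\Delta=\E_\theta\Delta_X+O(n^{r-1}\rho_\theta)$. The variable $\Delta_X$ counts the stars $T$ with $T\setminus S\subseteq G$ and $T\not\subseteq G$, and each of these events depends on at most $r$ edges. By Lemma~\ref{lem:dom} and~\eqref{eq:a},
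\[
\E_\theta\Delta_X=(1+O(\theta L))\,\E\Delta_X=(1+O(\theta L))\,a.
\]
Inserting these estimates into~\eqref{eq:sizebias} proves~(i), since $\mu\theta\le n^{r+1}$.

For~(ii), observe that $\Delta=1$ if no edge of $G$ meets a vertex of~$S$. By Lemma~\ref{lem:dom} this fails with $\Pr_\theta$-probability at most $(r+1)\lambda e^{\theta L}$. In all cases $0\le e^{\theta\Delta}-1\le r\theta Le^{r\theta L}\le rLe^{r\theta L}(e^\theta-1)$, so~(ii) follows from~\eqref{eq:sizebias}.
\end{proof}

For the rest of this subsection we assume the hypotheses of Theorem~\ref{thm:sparse}. Put $\kappa:=\min\{t^{1/r},n\}$, so that $\kappa\to\infty$, $\ell=\log(\kappa/\lambda)$ and $M=t/\kappa^{r-1}\ge\kappa$. By~\eqref{eq:var} we have $\sigma^2=\Omega(\lambda^{2r}/p)$, and so $t\ge\lambda^rp^{-1/2}$ for large~$n$. This gives
\begin{equation}\label{eq:ell}
\tfrac1{2r}\log(1/p)\le\ell\le\log(1/p),
\end{equation}
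and in particular $\ell\to\infty$. Given a constant $A>0$, we choose
\begin{equation}\label{eq:D}
D:=\bigl\lceil\max\{\kappa/\ell^2,\sqrt\kappa\}\bigr\rceil\qquad\text{and}\qquad\theta^*:=A\ell/\kappa^{r-1}=AM\ell/t.
\end{equation}
These parameters satisfy $D\to\infty$, $L=\Theta(D^{r-1})$ and
\begin{equation}\label{eq:par}
D=o(\kappa),\qquad\log(D/\lambda)\sim\ell,\qquad\theta^*L=O(\ell D/\kappa)=o(\ell),\qquad\log n=o(D\ell).
\end{equation}
For the last estimate, use $\ell=\Omega(\log n)$ if $p\le n^{-1/2}$, and $D\ge\sqrt\lambda\ge n^{1/4}$ otherwise.

By~\eqref{eq:var} and~\eqref{eq:par} we have $a=O(L)=o(t)$, so $t^2/(a(\mu+t))\to\infty$. In~\eqref{eq:sparse} one of $s$ and $t-s$ is at least $t/2$. Hence~\eqref{eq:B} and Lemma~\ref{lem:m} yield
\begin{equation}\label{eq:Psi}
\Psi=\Theta\bigl(\min\{B(t),M\ell\}\bigr)\qquad\text{and}\qquad\Psi\to\infty.
\end{equation}

\begin{corollary}\label{cor:mean}
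Uniformly for $0\le\theta\le\theta^*$ we have $n^{2r}\rho_\theta=o(1)$ and $K'(\theta)=\mu+(1+o(1))\Lambda'(\theta)+o(1)$.
\end{corollary}

\begin{proof}
With $k:=D-r+1$, the estimates~\eqref{eq:par} give $\rho_\theta\le(e\lambda e^{\theta^*L}/k)^k=e^{-(1+o(1))D\ell}=o(n^{-2r})$.

If $\kappa\ge\ell^4$, then $\theta^*L=O(1/\ell)\to0$, and hence $a\theta^*\to0$. So $\Lambda'(\theta)=(1+o(1))\theta\sigma^2$, and the claim follows from Lemma~\ref{lem:mean}(i).

If $\kappa<\ell^4$, then $\lambda=\kappa e^{-\ell}=e^{-\ell+o(\ell)}$ and $Le^{(r+1)\theta^*L}=e^{o(\ell)}$. So Lemma~\ref{lem:mean}(ii) gives the claim with $\mu(e^\theta-1)$ in place of $\Lambda'(\theta)$. Here $a=1+O(\lambda)$ and $\lambda(1+\theta^*)\to0$. Since $\theta e^\theta\le(1+\theta)(e^\theta-1)$, we get $e^{a\theta}-e^\theta=O(\lambda\theta e^\theta)=o(e^\theta-1)$, as required.
\end{proof}

For $Z$ a union bound suffices, and it remains valid under the tilted measure.

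\begin{lemma}[Large degrees]\label{lem:Z}
If $s=\Theta(t)$, then $\Pr_\theta(Z\ge s)\le e^{-(1-o(1))m(s)\ell}$ uniformly for $0\le\theta\le\theta^*$.
\end{lemma}

\begin{proof}
Let $m:=m(s)=\Theta(M)$ and $k:=\lceil2m/D\rceil$, so that $k\le3m/D$ for large~$n$. Suppose that $Z\ge s$, and let $U$ be the set of vertices of degree greater than~$D$. The edges meeting $U$ form a graph with at least $Z\ge s$ stars, so there are at least $m$ of them. If $|U|>k$, then any $k$ vertices of $U$ already meet at least $kD/2\ge m$ edges. In either case some set of at most $k$ vertices meets at least $m$ edges. By Lemma~\ref{lem:dom} and~\eqref{eq:par},
\[
\Pr_\theta(Z\ge s)\le(n+1)^k\binom{kn}mp_\theta^m\le(n+1)^{3m/D}\Bigl(\frac{3e\lambda e^{\theta^*L}}D\Bigr)^m=e^{-(1-o(1))m\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound on the tail in Theorem~\ref{thm:sparse}]
Fix $\eta>0$, and take $\delta$ as in~\eqref{eq:cont}. By~\eqref{eq:Psi} we can choose $A$ so large that $\theta^*\delta t/2\ge\Psi$. For $0\le j<1/\delta$ put $s_j:=j\delta t$ and $u_j:=(1-\delta)t-s_j$. Dividing $s_j$ and $u_j$ by $1-\delta$ gives two numbers with sum~$t$. So~\eqref{eq:B} and~\eqref{eq:cont} imply
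\begin{equation}\label{eq:split}
B(u_j)+m(s_j)\ell\ge\Psi/(1+\eta).
\end{equation}
If $X\ge\mu+t$, then either $Z\ge(1-\delta)t$, or one of the events
\[
\cE_j:=\{Y\ge\mu+u_j\text{ and }Z\ge s_j\},\qquad0\le j\le1/\delta-2,
\]
occurs. By Lemma~\ref{lem:Z} and~\eqref{eq:split}, the first alternative has probability at most $e^{-(1-o(1))\Psi/(1+\eta)}$.

To bound $\Pr(\cE_j)$, note that $u_j\ge\delta t$, and set $\theta:=\min\{B'(u_j),\theta^*\}$. Then $\Lambda'(\theta)\le u_j$, so integrating Corollary~\ref{cor:mean} gives $K(\theta)=\theta\mu+\Lambda(\theta)+o(\theta u_j)$. Also $\theta u_j-\Lambda(\theta)\ge\theta u_j/2$ by~\eqref{eq:B}. Using Lemma~\ref{lem:Z}, whose bound is trivial for $s_0=0$, we obtain
\[
\Pr(\cE_j)\le e^{K(\theta)-\theta(\mu+u_j)}\,\Pr_\theta(Z\ge s_j)\le\exp\Bigl(-(1-o(1))\bigl(\theta u_j-\Lambda(\theta)+m(s_j)\ell\bigr)\Bigr).
\]
If $\theta=B'(u_j)$, then $\theta u_j-\Lambda(\theta)=B(u_j)$ and~\eqref{eq:split} applies. Otherwise $\theta u_j-\Lambda(\theta)\ge\theta^*\delta t/2\ge\Psi$. Altogether,
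\[
\Pr(X\ge\mu+t)\le\delta^{-1}e^{-(1-o(1))\Psi/(1+\eta)}.
\]
Since $\Psi\to\infty$ and $\eta$ was arbitrary, $R\ge(1-o(1))\Psi$ follows.
\end{proof}

\subsection{Extension to Theorem~\ref{thm:dense}}\label{sec:dense}
For $p=\Omega(1)$ no truncation is needed. We take $D:=n+r$, so that $Y=X$, $\rho_\theta=0$ and $L=2\binom{n-2}{r-1}=rX^*/N$. By~\eqref{eq:var},
\begin{equation}\label{eq:dense}
\sigma^2=\Theta(qn^{2r})\qquad\text{and}\qquad X^*-\mu=\Theta(qn^{r+1}).
\end{equation}
If $p\to1$, then~\eqref{eq:a} gives $a\sim q\sum_T|T\cap S|=qrL$, and hence
\begin{equation}\label{eq:pone}
\sigma^2\sim NqL^2\qquad\text{and}\qquad X^*-\mu\sim NqL.
\end{equation}
In this case $t/\sigma\to\infty$ forces $Nq\to\infty$. If also $y\to0$, then $\varphi(-y)Nq\sim t^2/(2\sigma^2)$, so~(ii) follows from~(i). When proving~(ii) we may thus assume that $y\to y_0\in(0,1]$.

\begin{proof}[Proof of the upper bounds on the tail in Theorem~\ref{thm:dense}(i)--(ii)]
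In case~(i), for $0\le\theta\le2t/\sigma^2$ we have $\theta L=O(y)=o(1)$ and $a\theta\le2t/\mu=o(1)$. So Lemma~\ref{lem:mean}(i) gives, uniformly in this range,
\begin{equation}\label{eq:densemean}
K'(\theta)-\mu=(1+o(1))\theta\sigma^2=(1+o(1))\Lambda'(\theta).
\end{equation}
Markov's inequality with $\theta=t/\sigma^2$ now yields $R\ge\theta(\mu+t)-K(\theta)\sim t^2/(2\sigma^2)$.

In case~(ii), fix $z>0$. Uniformly for $0\le\theta\le z/L$, Lemma~\ref{lem:dom} gives $X^*-K'(\theta)\ge X^*(1-p_\theta^r)\sim NqLe^{-\theta L}$. Integrating up to $\theta=z/L$ and using~\eqref{eq:pone}, we get
\[
R\ge\theta X^*-K(\theta)-\theta(1-y)(X^*-\mu)\ge\bigl(1-e^{-z}-(1-y_0)z-o(1)\bigr)Nq.
\]
The supremum of $1-e^{-z}-(1-y_0)z$ over $z>0$ is $\varphi(-y_0)$, which completes the proof.
\end{proof}

For case~(iii) we first reduce the number of blocks. The idea is that four distinct blocks give two independent unstable directions, and a single constraint cannot exclude both.

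\begin{lemma}[Three blocks suffice]\label{lem:three}
If $p^r<\tau<1$ and $k\ge3$, then $J_k(p,\tau)=J_3(p,\tau)$.
\end{lemma}

\begin{proof}
Minimizers exist by compactness. Choose one with the fewest positive weights~$x_i$, and delete the blocks of weight zero. We must show that at most three blocks remain.

All $w_{ij}$ are at least~$p$, since raising a smaller entry to $p$ lowers the cost. Hence $d_i:=\sum_jx_jw_{ij}\ge p$, and all partial derivatives of $\dens$ with respect to the entries of $w$ are positive. Some entry exceeds $p$ because $\tau>p^r$. So $\dens(x,w)=\tau$, as otherwise we could lower that entry. Since $\tau<1$, some entry is less than one. It follows that no entry equals one: lowering such an entry by $\delta$ would save $\Omega(\delta\log(1/\delta))$, whereas restoring the density by raising an entry from $[p,1)$ would cost $O(\delta)$.

We can therefore apply the first and second order Lagrange conditions in the affine space of all $(x,w)$ with $\sum_ix_i=1$ and $w$ symmetric. There is $\beta$ such that $(x,w)$ is a critical point of $\mathcal L:=\beta\dens-\cost_p$, and the Hessian of $\mathcal L$ is negative semidefinite on the hyperplane tangent to the constraint $\dens=\tau$. Differentiating with respect to $w_{ij}$ gives
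\begin{equation}\label{eq:EL}
I_p'(w_{ij})=\alpha_i+\alpha_j\qquad\text{with}\qquad\alpha_i:=\beta rd_i^{r-1}.
\end{equation}
In particular $\beta>0$. The $\alpha_i$ are distinct, since otherwise two rows of $w$ would agree and we could merge their blocks.

Let $g(z):=\log(q+pe^z)$. By~\eqref{eq:EL} we have $(\alpha_i+\alpha_j)w_{ij}-I_p(w_{ij})=g(\alpha_i+\alpha_j)$. By convexity, $\beta d^r\ge\alpha_id-(r-1)\beta d_i^r$ for all $d\ge0$, with equality at $d=d_i$. So every probability vector $x'$ satisfies
\[
\mathcal L(x',w)\ge\frac12\sum_{i,j}x'_ix'_j\,g(\alpha_i+\alpha_j)-(r-1)\beta\sum_ix'_id_i^r,
\]
with equality at $x'=x$. Hence the Hessian of $\mathcal L$ in any direction $(\zeta,0)$ with $\sum_i\zeta_i=0$ is at least $Q(\zeta):=\sum_{i,j}\zeta_i\zeta_j\,g(\alpha_i+\alpha_j)$.

Suppose that there are four blocks, with $\alpha_1<\alpha_2<\alpha_3<\alpha_4$. On the span of $e_2-e_1$, $e_3-e_2$ and $e_4-e_3$, the form $Q$ has the matrix
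\[
Q_{ij}=\int_{\alpha_i}^{\alpha_{i+1}}\int_{\alpha_j}^{\alpha_{j+1}}g''(z+z')\,dz'\,dz>0,\qquad1\le i,j\le3.
\]
Its determinant is the integral of $\det\bigl(g''(z_i+z'_j)\bigr)$ over all $z_i,z_i'\in(\alpha_i,\alpha_{i+1})$. Here $g''(z_i+z'_j)=u_iv_j/(u_i+v_j)^2$ with $u_i:=pe^{z_i}$ and $v_j:=qe^{-z'_j}$. Borchardt's identity~\cite{Bo} and Cauchy's determinant formula state that
\[
\det\Bigl(\frac1{(u_i+v_j)^2}\Bigr)=\operatorname{per}\Bigl(\frac1{u_i+v_j}\Bigr)\det\Bigl(\frac1{u_i+v_j}\Bigr)\quad\text{and}\quad\det\Bigl(\frac1{u_i+v_j}\Bigr)=\frac{\prod_{i<j}(u_j-u_i)(v_j-v_i)}{\prod_{i,j}(u_i+v_j)}.
\]
Since $u_1<u_2<u_3$ and $v_1>v_2>v_3$, both determinants are negative. Thus the symmetric $3\times3$ matrix $(Q_{ij})$ has positive trace and negative determinant, and so it has two positive eigenvalues. The Hessian of $\mathcal L$ is then positive definite on a two-dimensional subspace. This subspace meets the tangent hyperplane in a nonzero vector, a contradiction.
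\end{proof}

\begin{proof}[Proof of the upper bound on the tail in Theorem~\ref{thm:dense}(iii)]
Here $p^r+\Omega(1)\le\tau<1$. From $I_p(z)\ge2(z-p)^2$ we get $\dens(x,w)-p^r\le r\sum_{i,j}x_ix_j|w_{ij}-p|\le r\cost_p(x,w)^{1/2}$. Together with $J_3(p,\tau)\le\frac12\log(1/p)$, this shows
\begin{equation}\label{eq:J}
J_3(p,\tau)=\Theta(1).
\end{equation}
Let $\mathbf d$ be the degree sequence of a graph with at least $\mu+t$ stars, and let $\cE$ be the event that $\Gnp$ has degree sequence~$\mathbf d$. Define an $n$-block model by $x_v:=1/n$, $w_{vv}:=p$ and $w_{uv}:=\Pr(uv\in\Gnp\mid\cE)$ for $u\ne v$. Its density is at least $\sum_vd_v^r/n^{r+1}\ge\tau$. The relative entropy of $\Pr(\cdot\mid\cE)$ with respect to $\Pr$ equals $-\log\Pr(\cE)$. As $\Pr$ is a product measure, this is at least the sum of the relative entropies of the marginals. By Lemma~\ref{lem:three},
\[
-\log\Pr(\cE)\ge\sum_{u<v}I_p(w_{uv})\ge J_n(p,\tau)\,n^2=J_3(p,\tau)\,n^2.
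\]
There are at most $n^n$ degree sequences, so $R\ge(1-o(1))J_3(p,\tau)n^2$.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:order}}\label{sec:order}
We use two classical limit theorems; see~\cite[Theorems~3.19 and~6.5]{JLR}. If $\mu\to c\in(0,\infty)$, then $X$ converges in distribution to a Poisson variable with mean~$c$. If $\mu\to\infty$ and $n^2q\to\infty$, then $(X-\mu)/\sigma$ converges in distribution to a standard normal variable.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If the theorem fails, then there is a sequence of triples $(n,p,t)$ with $\Phi\ge1$ along which $R/\Phi$ tends to zero or infinity. It thus suffices to find a subsequence on which $R=\Theta(\Phi)$. Since $1\le\Phi\le B(t)\le t^2/(2\sigma^2)$, Chebyshev's inequality and the event $\Gnp=K_n$ give
\begin{equation}\label{eq:trivial}
\log2\le R\le N\log(1/p).
\end{equation}

First suppose that $n$ is constant. If $p=\Omega(1)$, then $R$ and $\Phi$ are both $\Theta(1)$. If $p\to0$, then $t=\Theta(1)$, $a\to1$ and $\mu=\Theta(p^r)$, so $\Phi=\Theta(\log(1/p))$. The same holds for~$R$, by~\eqref{eq:trivial} and $\Pr(X\ge1)\le\mu$. From now on let $n\to\infty$.

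Next suppose that $t=O(\sigma)$, so that $\Phi=\Theta(1)$. We cannot have $\mu\to0$, since then $\sigma\to0$ and $\mu+t\to0$. If $n^2q=O(1)$, then $R=\Theta(1)$ by~\eqref{eq:trivial}. Otherwise one of the two limit theorems applies along a subsequence, and again $R=\Theta(1)$.

Now suppose that $t/\sigma\to\infty$ and $p\to0$. If $t\to\infty$, then $R=\Theta(\Phi)$ by Theorem~\ref{thm:sparse}, \eqref{eq:ell} and~\eqref{eq:Psi}. If $t=O(1)$, then $\mu\to0$, $a\to1$ and $t=\Theta(1)$. Since $\mu\ge p^r$, this gives $\Phi=\Theta(\log(1/\mu))$. We may assume that $k=\lceil\mu+t\rceil$ is constant. The maximum in Proposition~\ref{prop:bounded} lies between $(n\lambda^r)^k$ and $n\lambda^r$, so $R=\Theta(\log(1/\mu))$ too.

Finally suppose that $t/\sigma\to\infty$ and $p=\Omega(1)$. By~\eqref{eq:dense} we have $B(t)=\Theta(t^2/\sigma^2)=O(t/n^{r-1})$, and hence $\Phi=\Theta(t^2/\sigma^2)=\Theta(y^2qn^2)$. All three expressions in Theorem~\ref{thm:dense} have this order, by~\eqref{eq:J} and $\varphi(-y)=\Theta(y^2)$.
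\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AS} M.~Akhmejanova and M.~\v{S}ileikis. On the upper tail of star counts in random graphs. arXiv:2501.03404 (2025).
\bibitem{AOG} J.D.~Alvarado, L.G.~de Oliveira and S.~Griffiths. Moderate deviations of triangle counts in sparse Erd\H{o}s--R\'enyi random graphs $G(n,m)$ and $G(n,p)$. arXiv:2305.04326 (2023).
\bibitem{BB} A.~Basak and R.~Basu. Upper tail large deviations of regular subgraph counts in Erd\H{o}s--R\'enyi graphs in the full localized regime. \emph{Comm. Pure Appl. Math.} {\bf 76} (2023), 3--72.
\bibitem{BK} A.~Basak and S.~Karmakar. Upper tail bounds for irregular graphs. arXiv:2503.05311 (2025).
\bibitem{Bo} C.W.~Borchardt. Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden Function. \emph{J. Reine Angew. Math.} {\bf 53} (1857), 193--198.
\bibitem{Ch} S.~Chatterjee. The missing log in large deviations for triangle counts. \emph{Random Struct. Alg.} {\bf 40} (2012), 437--451.
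\bibitem{CV} S.~Chatterjee and S.R.S.~Varadhan. The large deviation principle for the Erd\H{o}s--R\'enyi random graph. \emph{European J. Combin.} {\bf 32} (2011), 1000--1017.
\bibitem{CHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset and W.~Samotij. Upper tails for irregular graphs beyond the mean-field regime. arXiv:2606.14564 (2026).
\bibitem{CDP} N.A.~Cook, A.~Dembo and H.T.~Pham. Regularity method and large deviation principles for the Erd\H{o}s--R\'enyi hypergraph. \emph{Duke Math. J.} {\bf 173} (2024), 873--946.
\bibitem{DK} B.~DeMarco and J.~Kahn. Tight upper tail bounds for cliques. \emph{Random Struct. Alg.} {\bf 41} (2012), 469--487.
\bibitem{DE} H.~D\"oring and P.~Eichelsbacher. Moderate deviations in a random graph and for the spectrum of Bernoulli random matrices. \emph{Electron. J. Probab.} {\bf 14} (2009), 2636--2656.
\bibitem{GG} S.~Ghosh and L.~Goldstein. Concentration of measures via size-biased couplings. \emph{Probab. Theory Related Fields} {\bf 149} (2011), 271--278.
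\bibitem{GGS} C.~Goldschmidt, S.~Griffiths and A.~Scott. Moderate deviations of subgraph counts in the Erd\H{o}s--R\'enyi random graphs $G(n,m)$ and $G(n,p)$. \emph{Trans. Amer. Math. Soc.} {\bf 373} (2020), 5517--5585.
\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.} {\bf 171} (2022), 2089--2192.
\bibitem{HMSAP} M.~Harel, F.~Mousset and W.~Samotij. Upper tails for arithmetic progressions revisited. arXiv:2409.08383 (2024).
\bibitem{Ha} T.E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.
\bibitem{Ja} S.~Janson. Poisson approximation for large deviations. \emph{Random Struct. Alg.} {\bf 1} (1990), 221--229.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley-Interscience (2000).
\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} {\bf 142} (2004), 61--92.
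\bibitem{JR} S.~Janson and A.~Ruci\'nski. The infamous upper tail. \emph{Random Struct. Alg.} {\bf 20} (2002), 317--342.
\bibitem{KRRS} R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun. Multipodal structure and phase transitions in large constrained graphs. \emph{J. Stat. Phys.} {\bf 168} (2017), 233--258.
\bibitem{Na} A.V.~Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold.~I. \emph{Theory Probab. Appl.} {\bf 14} (1969), 51--64.
\bibitem{RW} C.~Reiher and S.~Wagner. Maximum star densities. \emph{Studia Sci. Math. Hungar.} {\bf 55} (2018), 238--259.
\bibitem{SW} M.~\v{S}ileikis and L.~Warnke. Upper tail bounds for stars. \emph{Electron. J. Combin.} {\bf 27} (2020), P1.67. arXiv:1901.10637.
\end{thebibliography}
}

\appendix
\section{Appendix: Lower bounds on the tail probability}\label{sec:lower}

\subsection{Tilting and planting for Theorem~\ref{thm:sparse}}
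We bound the tails of $Y$ and $Z$ separately. For $Y$ we use Cram\'er's change of measure, in a form that applies to any $p$ and~$D$.

\begin{lemma}[Tilting]\label{lem:tilt}
Let $u>0$ satisfy $u^2/(a(\mu+u))\to\infty$, and suppose that $K'(\theta)=\mu+\Lambda'(\theta)+o(u)$ uniformly for $0\le\theta\le B'(2u)$. Then $\Pr(Y\ge\mu+u)\ge e^{-(1+o(1))B(u)}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/4)$. Put $\theta_j:=B'((1+j\delta)u)$ for $j=1,2,3$, and $u^+:=(1+4\delta)u$. Then $\theta_{j+1}-\theta_j\ge\delta u/(a(\mu+2u))$. For large $n$ we have $u+\delta u/2\le K'(\theta)-\mu\le u^+-\delta u/2$ on $[\theta_1,\theta_3]$. So Markov's inequality gives
\begin{align*}
\Pr_{\theta_2}(Y\le\mu+u)&\le e^{K(\theta_1)-K(\theta_2)+(\theta_2-\theta_1)(\mu+u)}\le e^{-(\theta_2-\theta_1)\delta u/2}=o(1),\\
\Pr_{\theta_2}(Y\ge\mu+u^+)&\le e^{K(\theta_3)-K(\theta_2)-(\theta_3-\theta_2)(\mu+u^+)}\le e^{-(\theta_3-\theta_2)\delta u/2}=o(1).
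\end{align*}
Undoing the tilt on the event $\mu+u<Y<\mu+u^+$, we obtain
\[
\Pr(Y\ge\mu+u)\ge\tfrac12e^{K(\theta_2)-\theta_2(\mu+u^+)}=\tfrac12e^{\Lambda(\theta_2)-\theta_2u^++o(\theta_2u)}\ge\tfrac12e^{-B(u^+)+o(\theta_2u)}.
\]
By~\eqref{eq:B} we have $B(u^+)\le(1+4\delta)^2B(u)$, $\theta_2u\le4B(u)$ and $B(u)\to\infty$. Letting $\delta\to0$ completes the proof.
\end{proof}

For the rest of this subsection we assume the hypotheses of Theorem~\ref{thm:sparse} and use the parameters from~\eqref{eq:D}.

\begin{lemma}[Planting]\label{lem:plant}
Fix $\delta>0$. If $s=\Theta(t)$ and $(1+\delta)s\le X^*$, then $\Pr(Z\ge s)\ge e^{-(1+o(1))m((1+\delta)s)\ell}$.
\end{lemma}

\begin{proof}
Let $m:=m((1+\delta)s)=\Theta(M)$, so that $Lm=o(t)$ by~\eqref{eq:par}. Every graph $H$ with $m$ edges and at least $(1+\delta)s$ stars satisfies $Z(H)\ge X(H)-Lm\ge s$. As $Z$ is increasing, it suffices that $\Gnp$ contains such a graph.

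If $t=\Omega(n^r)$, then $\ell\sim\log(1/p)$, and one fixed such $H$ appears with probability $p^m=e^{-(1+o(1))m\ell}$. If $t=o(n^r)$, then $m=\Theta(\kappa)=o(n)$. A graph with $m$ edges has at most $\binom mr$ stars, so any copy of $K_{1,m}$ can serve as~$H$. Since $\lambda=o(m)$, a given vertex has degree $m$ with probability
\[
\binom{n-1}mp^mq^{n-1-m}\ge\Bigl(\frac\lambda{2m}\Bigr)^me^{-2\lambda}=e^{-(1+o(1))m\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound on the tail in Theorem~\ref{thm:sparse}]
Fix $\eta>0$, and take $\delta$ as in~\eqref{eq:cont}. Let $s$ attain the minimum in~\eqref{eq:sparse}, and put $u:=t-s$. It suffices to show $R\le(1+\eta+o(1))\Psi$.

If $u\ge\delta t$, then~\eqref{eq:B} and~\eqref{eq:Psi} give $B'(2t)\le4B(t)/t\le4\Psi/(\delta^2t)\le\theta^*$, provided that $A$ is large enough. In this case Corollary~\ref{cor:mean} shows that Lemma~\ref{lem:tilt} applies to both deviations $u$ and~$t$. This already settles the case $s<\delta t$, because then $X\ge Y$ gives
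\[
R\le(1+o(1))B(t)\le(1+o(1))(1-\delta)^{-2}B(u)\le(1+\eta+o(1))\Psi.
\]

Now let $s\ge\delta t$. Define $(u',s'):=(u,s)$ if $u\ge\delta t$, and $(u',s'):=(-\delta t,(1+\delta)t)$ otherwise. In both cases $u'+s'=t$, and $(1+\delta)s'\le(1+4\delta)s$ since $\delta\le1/5$. Moreover,
\begin{equation}\label{eq:Ylower}
\Pr(Y\ge\mu+u')\ge\tfrac12e^{-(1+o(1))B(u)}.
\end{equation}
In the first case this follows from Lemma~\ref{lem:tilt}. In the second case the left-hand side tends to one, by Chebyshev's inequality for $X$ and $\Pr(Z>0)\le n\rho_0=o(1)$.

If $(1+\delta)s'>X^*$, then $\kappa=n$ and $\ell=\log(1/p)$, so $R\le N\ell=m((1+\delta)s')\ell\le(1+\eta)\Psi$. Otherwise we use Harris' inequality~\cite{Ha}, which states that increasing events in $\Gnp$ are positively correlated. Together with~\eqref{eq:Ylower}, Lemma~\ref{lem:plant} and~\eqref{eq:cont}, it gives
\[
\Pr(X\ge\mu+t)\ge\Pr(Y\ge\mu+u')\,\Pr(Z\ge s')\ge\tfrac12\exp\Bigl(-(1+o(1))\bigl(B(u)+(1+\eta)m(s)\ell\bigr)\Bigr).
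\]
This completes the proof, since $\Psi=B(u)+m(s)\ell\to\infty$.
\end{proof}

\subsection{Remaining arguments for Theorem~\ref{thm:dense} and Proposition~\ref{prop:bounded}}
\begin{proof}[Proof of the lower bounds on the tail in Theorem~\ref{thm:dense}]
We keep the conventions of Section~\ref{sec:dense}. In case~(i) we have $t=o(\mu)$, so $B(t)\sim t^2/(2\sigma^2)$. By~\eqref{eq:densemean} and $B'(2t)\le2t/\sigma^2$, Lemma~\ref{lem:tilt} applies with $u=t$ and gives the claim.

In case~(ii), each missing edge destroys at most $L$ stars of~$K_n$. So $X\ge\mu+t$ holds if exactly $k:=\lfloor(X^*-\mu-t)/L\rfloor$ edges are missing. By~\eqref{eq:pone} we have $k=(1-y_0+o(1))Nq$. Since $q\to0$ and $Nq\to\infty$, Stirling's formula gives
\[
\Pr(X\ge\mu+t)\ge\binom Nkq^kp^{N-k}=e^{-(1+o(1))Nq}\,\frac{(Nq)^k}{k!}=e^{-(\varphi(-y_0)+o(1))Nq}.
\]

In case~(iii) we may assume that $p\to p_0\in(0,1)$, that $\tau\to\tau_0$, and that minimizers for $J_3(p,\tau)$ converge to some $(x,w)$. Then $J_3(p,\tau)\to\cost_{p_0}(x,w)$ and $\dens(x,w)\ge\tau_0$. If $\dens(x,w)=1$, then this cost equals $\frac12\log(1/p_0)$, and the bound $R\le N\log(1/p)$ suffices.

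Otherwise fix $\delta\in(0,1)$ and set $w'_{ij}:=(1-\delta)w_{ij}+\delta$, so that $\dens(x,w')>\tau_0$. Split the vertices into three classes of sizes $(x_i+o(1))n$. Let $\mathbb Q$ be the law of the random graph in which vertices from classes $i$ and $j$ are joined independently with probability~$w'_{ij}$. Under~$\mathbb Q$, the variable $r!\,X/n^{r+1}$ has mean $\dens(x,w')+o(1)$, the variable $n^{-2}\log(d\mathbb Q/d\Pr)$ has mean $\cost_{p_0}(x,w')+o(1)$, and both have variance $O(n^{-2})$. By Chebyshev's inequality, with $\mathbb Q$-probability $1-o(1)$ we have both $X\ge\mu+t$ and $\log(d\mathbb Q/d\Pr)\le(\cost_{p_0}(x,w')+\delta)n^2$. Hence $R\le(\cost_{p_0}(x,w')+\delta+o(1))n^2$. In view of~\eqref{eq:J}, letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
If $X\ge k$, then $\Gnp$ contains a union $H$ of $k$ distinct stars, and there are $O(1)$ isomorphism types of such graphs. A component of $H$ with $k_i\ge r$ edges has at most $k_i+1$ vertices and at most $\binom{k_i}r$ stars. So $\sum_i\binom{k_i}r\ge k$, and the expected number of copies of $H$ is at most $\prod_in\lambda^{k_i}$. This proves the upper bound.

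Since $n\lambda^r\to0$, the maximum is attained by a sequence $k_1,\dots,k_j$ with $j\le k$ and all $k_i\le k+r$. Choose disjoint vertex sets $U_1,V_1,\dots,U_j,V_j$, each of size $\lfloor n/(2k)\rfloor$. Each vertex of $U_i$ independently has at least $k_i$ neighbours in $V_i$ with probability $\Theta(\lambda^{k_i})=o(1/n)$. So $U_i$ contains such a vertex with probability $\Theta(n\lambda^{k_i})$. These $j$ events are independent, and together they imply $X\ge k$.
\end{proof}

\end{document}
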